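\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title[The two-term law for the fractional Laplace operator]
{A short proof of the two-term eigenvalue law for the fractional Laplace operator in the interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of Kwa\'snicki's asymptotic formula for the eigenvalues of $(-\Delta)^{\alpha/2}$ in $(-1,1)$, $0<\alpha<2$. It shows that for all $n \ge 3$ the $n$-th eigenvalue differs from $(n\pi/2-(2-\alpha)\pi/8)^\alpha$ by at most $(2-\alpha)/n$. The argument applies the maximum principle to one function with an explicit Fourier transform. It needs no spectral theory of the half-line, no cut-off and no estimates of singular integrals.
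\end{abstract}

\maketitle

\section{Introduction and statement of the result}

Fix $\alpha \in (0,2)$ and write $D=(-1,1)$. This note concerns the eigenvalue problem
\begin{equation}\label{eq:problem}
 \Bigl(-\frac{d^2}{dx^2}\Bigr)^{\alpha/2}\ph=\lambda\ph \quad\text{in } D,
 \qquad \ph=0 \quad\text{in } \R\setminus D ,
\end{equation}
whose precise meaning is recalled at the end of this section. Its eigenvalues, counted with multiplicity, are denoted by $0<\lambda_1\le\lambda_2\le\dots$ We prove the following estimate.

\begin{theorem}\label{th}
For all $\alpha\in(0,2)$ and $n\ge3$,
\[
 \left|\lambda_n-\Bigl(\frac{n\pi}{2}-\frac{(2-\alpha)\pi}{8}\Bigr)^{\alpha}\right|
 \le\frac{2-\alpha}{n}\,.
\]
\end{theorem}

The main theorem of Kwa\'snicki~\cite{K12} bounds the same difference by $C(2-\alpha)/(\sqrt\alpha\,n)$ for $n\ge(C'/\alpha)^{3/(2\alpha)}$, where $C=30\,000$ and $C'=4\,000$ are admissible. Theorem~\ref{th} implies this with $C=\sqrt2$ and $C'=6$, because $(6/\alpha)^{3/(2\alpha)}>3^{3/4}>2$. Moreover, neither our bound nor its range of validity deteriorates as $\alpha\to0$; an estimate of this kind was asked for in~\cite{K12}.

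\bigskip

The proof in~\cite{K12} starts from the eigenfunctions of the half-line, found in~\cite{K11}. Two of them are glued with a cut-off, the fractional Laplacian of the result is estimated pointwise, potential theory shows that the glued function lies in the domain of the operator, and a heat trace estimate identifies the index of the eigenvalue. The glued function satisfies the exterior condition exactly and the equation approximately.

We do the opposite. We write down a function $u$ which satisfies the equation in $D$ \emph{exactly}, and which is of order $n^{-1-\alpha}$ outside $D$. Each of these two properties follows from Cauchy's theorem. By the maximum principle, removing the exterior values changes $u$ by no more than their size, and so the error in the eigenvalue is of order $n^\alpha\cdot n^{-1-\alpha}=1/n$.

Section~\ref{sec:aux} contains rough bounds for $\lambda_n$, which serve to identify the index. The symbol is factorized in Section~\ref{sec:wh}, where the shift $(2-\alpha)\pi/8$ comes from the angle sum of a triangle. The function $u$ is studied in Section~\ref{sec:approx}, and Theorem~\ref{th} is deduced in Section~\ref{sec:proof}. Only textbook results are used without proof.

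\bigskip

The leading term of $\lambda_n$ goes back to Blumenthal and Getoor~\cite{BG}. The two-term law was obtained for $\alpha=1$ by Kulczycki, Kwa\'snicki, Ma{\l}ecki and St\'os~\cite{KKMS}, for all $\alpha$ in~\cite{K12}, and for more general symbols in~\cite{KKM}. Recently Zhang~\cite{Z} found further terms of the expansion for fixed $\alpha$; in particular, the error is in fact $O_\alpha(n^{-2})$. That refinement is not recovered here. All four papers derive the asymptotics from glued half-line eigenfunctions. In~\cite{Z}, Laplace transforms are also used to represent the true eigenfunctions, in order to bound them and count their zeros.

Several of our ingredients are known, although we prove them again. In Lemma~\ref{lem:bracket}, the upper bound is due to DeBlassie~\cite{D} and Chen and Song~\cite{CS}. The two-sided bound follows from the comparison of forms by Musina and Nazarov~\cite{MN,N}; it is used in~\cite{Z} to separate the eigenvalues, as it is here, and it is extended to other symbols in~\cite{KW}. The factorization in Lemma~\ref{lem:factor}, with its phase and the density $\gamma$, is the one behind the half-line formula of~\cite{K11} (of~\cite{KKMS} when $\alpha=1$). We write the factor using the exponential representation of complete Bernstein functions, see~\cite[Chapter~6]{SSV}. The final use of Parseval's identity is as in~\cite{KKMS,K12}. The main simplification is Section~\ref{sec:approx}.

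\bigskip

We understand~\eqref{eq:problem} in the usual weak sense. Let $\hat f(\xi)=\int_\R e^{-i\xi x}f(x)\,dx$, and let $H$ be the space of real functions in $H^{\alpha/2}(\R)$. For $f,g\in H$ put
\[
 \E(f,g)=\frac1{2\pi}\int_\R|\xi|^\alpha\hat f(\xi)\hat g(-\xi)\,d\xi
 =\frac{c_\alpha}{2}\iint_{\R^2}\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{1+\alpha}}\,dx\,dy ;
\]
the value of the constant $c_\alpha>0$ plays no role. Let $H_D$ consist of those $f\in H$ which vanish a.e.\ outside $D$. Dilation and mollification show that $C_c^\infty(D)$ is dense in $H_D$. The numbers $\lambda_n$ are the eigenvalues of the self-adjoint operator $\A_D$ on $L^2(D)$ associated with the form $\E$ on $H_D$. This operator is positive, has a compact inverse, and commutes with the reflection $x\mapsto-x$.

\begin{notation}
As in~\cite{K12}, we set $\beta=2-\alpha$ and $\mu_n=\frac{n\pi}2-\frac{\beta\pi}8$. Functions on $D$ are extended by zero, and $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(D)$. A function $f$ has parity $\sigma=\pm1$ if $f(-x)=\sigma f(x)$. Powers and logarithms are principal, unless stated otherwise.
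\end{notation}

\section{Auxiliary estimates}\label{sec:aux}

For nonnegative self-adjoint operators, $S\le T$ means that $\|S^{1/2}f\|\le\|T^{1/2}f\|$ for all $f$, each norm being infinite off the corresponding domain. The L\"owner--Heinz inequality~\cite{H} states that $S\le T$ implies $S^p\le T^p$ for $0<p<1$.

\begin{lemma}\label{lem:bracket}
There is an orthonormal basis $(\ph_n)$ of $L^2(D)$ such that $\A_D\ph_n=\lambda_n\ph_n$ and $\ph_n$ has parity $(-1)^{n-1}$. Furthermore,
\begin{align}
 \bigl(\tfrac{(n-1)\pi}2\bigr)^\alpha\le\lambda_n&\le\bigl(\tfrac{n\pi}2\bigr)^\alpha, && n\ge1, \label{eq:bracket}\\
 |\lambda_n-\mu_n^\alpha|&\le|\lambda_k-\mu_n^\alpha|, && n\ge3,\ \ k\equiv n \ (\mathrm{mod}\ 2). \label{eq:nearest}
\end{align}
\end{lemma}

\begin{proof}
The form $\int|f'|^2$ on the domains $H^1(\R\setminus\{\pm1\})\supset H^1(\R)\supset H^1_0(\R\setminus\{\pm1\})$ defines three operators $L_-\le L\le L_+$ on $L^2(\R)$. The outer two are direct sums with respect to $L^2(D)\oplus L^2(\R\setminus D)$, and their parts in $D$ are the Neumann and Dirichlet Laplacians. Raising to the power $\alpha/2$ and restricting the forms to $L^2(D)$, we get
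\[
 (-\Delta_{\mathrm{Neu}})^{\alpha/2}\le\A_D\le(-\Delta_{\mathrm{Dir}})^{\alpha/2}.
\]
The $n$-th Neumann and Dirichlet eigenfunctions, $\cos(\frac{(n-1)\pi}2(1+x))$ and $\sin(\frac{n\pi}2(1+x))$, both have parity $(-1)^{n-1}$. Number the even eigenfunctions of $\A_D$ by $1,3,5,\dots$ and the odd ones by $2,4,6,\dots$, each in the order of their eigenvalues. The min-max principle, applied in each parity class, gives~\eqref{eq:bracket} for this numbering. But~\eqref{eq:bracket} forces the merged sequence to be nondecreasing, so it is the sequence $(\lambda_n)$.

Now let $n\ge3$, and let $M(a,b)=(\frac12(a^\alpha+b^\alpha))^{1/\alpha}$. Comparing $M$ with the quadratic, arithmetic and geometric means, we find that
\begin{align*}
 M(n-2,n)&\le\sqrt{n^2-2n+2}\le n-\tfrac12\le n-\tfrac\beta4, \\
 M(n-1,n+1)&\ge n\ge n-\tfrac\beta4 && \text{if }\alpha\ge1,\\
 M(n-1,n+1)&\ge\sqrt{n^2-1}\ge n-\tfrac14\ge n-\tfrac\beta4 && \text{if }\alpha<1 .
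\end{align*}
Since $\mu_n=\frac\pi2(n-\frac\beta4)$, it follows from~\eqref{eq:bracket} that $\frac12(\lambda_{n-2}+\lambda_n)\le\mu_n^\alpha\le\frac12(\lambda_n+\lambda_{n+2})$. This gives~\eqref{eq:nearest}.
\end{proof}

\section{Estimates for the Wiener--Hopf factor}\label{sec:wh}

For $s>0$, consider the triangle with vertices $0$, $1$ and $s^\alpha e^{i\alpha\pi/2}$. Let $\eta(s)$ be its angle at $1$, and let $\rho(s)$ be the length of the side opposite to $0$, so that
\begin{equation}\label{eq:triangle}
 1-s^\alpha e^{i\alpha\pi/2}=\rho(s)e^{-i\eta(s)} .
\end{equation}
The function $\eta$ is continuous and increasing, and $\eta(s)=O(s^\alpha)$ as $s\to0$. The angle at $0$ is $\frac{\alpha\pi}2$, and by similarity the third angle is $\eta(1/s)$. Hence $\eta(s)+\eta(1/s)=\frac{\beta\pi}2$. In other words, the measure $m(ds)=\frac1\pi\,d\eta(s)$ on $(0,\infty)$ has mass $\frac\beta2$ and is invariant under $s\mapsto1/s$. Define
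\[
 \Phi(z)=\exp\int_0^\infty\log\Bigl(1+\frac zs\Bigr)\,m(ds), \qquad z\in\C\setminus(-\infty,0).
\]
This function is holomorphic off $(-\infty,0]$, continuous on the half-plane $\real z\ge0$, and it satisfies $\Phi(\bar z)=\overline{\Phi(z)}$. Estimating $|1+z/s|$ under the integral sign, we see that
\begin{equation}\label{eq:size}
 |\Phi(z)|\le\Phi(|z|)\le\Phi(1)\max(1,|z|)^{\beta/2},
 \qquad\text{and}\qquad |\Phi(z)|\ge1 \ \text{ if } \real z\ge0 .
\end{equation}
For $t>0$, the argument of $\Phi(it)$ is the smooth increasing function $\vartheta(t)=\int_0^\infty\arctan(t/s)\,m(ds)$. By the invariance of $m$,
\begin{equation}\label{eq:phase}
 \vartheta(1)=\frac12\int_0^\infty\Bigl(\arctan\frac1s+\arctan s\Bigr)m(ds)
 =\frac12\cdot\frac\pi2\cdot\frac\beta2=\frac{\beta\pi}8 .
\end{equation}

\begin{lemma}\label{lem:factor}
For $\imag z>0$,
\begin{equation}\label{eq:factor}
 \Phi(z)\Phi(-z)=\frac{1+z^2}{1-(-iz)^\alpha}\,;
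\end{equation}
in particular, letting $z\to i$, we have $|\Phi(i)|^2=2/\alpha$. The function $\Phi$ extends continuously from the upper half-plane to its closure, and its boundary values satisfy
\begin{equation}\label{eq:gamma}
 0\le\gamma(s)\le\frac\beta2\,s^\alpha,
 \qquad\text{where}\quad
 \gamma(s)=\frac1\pi\sqrt{\frac\alpha2}\;\frac{\imag\Phi(-s)}{1+s^2},\quad s>0 .
\end{equation}
\end{lemma}

\begin{proof}
Denote the right-hand side of~\eqref{eq:factor} by $R(z)$. In the half-plane $\imag z\ge0$ its numerator and denominator vanish only at $i$, both to the first order. Thus $R$ has a continuous logarithm there, holomorphic in the interior, with $\log R(0)=0$. The harmonic function $\imag\log R$ is bounded, because $R(z)/(-iz)^\beta\to1$ as $z\to\infty$. By~\eqref{eq:triangle}, it equals $\pm\eta(s)$ at $z=\mp s$. The imaginary part of
\[
 \int_0^\infty\Bigl(\log\Bigl(1+\frac zr\Bigr)+\log\Bigl(1-\frac zr\Bigr)\Bigr)m(dr)
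\]
is bounded too, and by dominated convergence it has the same boundary values, namely $\pm\pi\,m((0,s))$ at $z=\mp s$. A bounded harmonic function in a half-plane is determined by its boundary values, so this integral differs from $\log R(z)$ by a constant. Letting $z\to0$ along the imaginary axis, we see that the constant is zero. This proves~\eqref{eq:factor}.

The formula $\Phi(z)=R(z)/\Phi(-z)$ provides the continuous extension to $(-\infty,0]$, and it shows that $\Phi(-s)$ has argument $\eta(s)\in(0,\pi)$. By~\eqref{eq:size} and~\eqref{eq:triangle},
\[
 |\Phi(-s)|^2\le|\Phi(-s)|\,\Phi(s)=\frac{1+s^2}{\rho(s)},
 \qquad
 \sin\eta(s)=\frac{s^\alpha\sin\frac{\alpha\pi}2}{\rho(s)} .
\]
Therefore
\[
 0\le\gamma(s)\le\frac1\pi\sqrt{\frac\alpha2}\;\frac{\sin\frac{\alpha\pi}2}{\rho(s)^{3/2}}\,s^\alpha .
\]
If $\alpha\ge1$, then $\rho(s)\ge1$ and $\sin\frac{\alpha\pi}2\le\frac{\beta\pi}2$, so $\gamma(s)\le\frac\beta2s^\alpha$. If $\alpha<1$, then $\rho(s)\ge\sin\frac{\alpha\pi}2\ge\alpha$, so $\gamma(s)\le\frac1\pi s^\alpha\le\frac\beta2s^\alpha$.
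\end{proof}

\section{Approximation to eigenfunctions}\label{sec:approx}

Fix $n\ge3$, and abbreviate $\mu=\mu_n$, $\sigma=(-1)^{n-1}$ and $\eps=\frac\beta4\,\mu^{-1-\alpha}$. For non-real $z$, let
\[
 U(z)=\sqrt{\frac\alpha2}\;\frac{e^{\mu z}\Phi(z)+\sigma e^{-\mu z}\Phi(-z)}{1+z^2}\,.
\]
Then $U(-z)=\sigma U(z)$ and $U(\bar z)=\overline{U(z)}$. For $t>0$, $t\ne1$, we have
\[
 U(it)=2i^{n+1}\,\frac{|\Phi(it)|}{|\Phi(i)|}\;\frac{\sin(\mu t+\vartheta(t)-\frac{n\pi}2)}{1-t^2}\,.
\]
By~\eqref{eq:phase}, the argument of the sine vanishes at $t=1$; this is what dictates the value of $\mu_n$. Hence the singularities of $U$ at $\pm i$ are removable, and
\begin{equation}\label{eq:peak}
 |U(i)|=\mu+\vartheta'(1)\ge\mu .
\end{equation}
By~\eqref{eq:size}, $U(it)$ is bounded and $O(|t|^{-1-\alpha/2})$ as $t\to\pm\infty$. Therefore
\[
 u(x)=\frac1{2\pi}\int_\R U(it)e^{i\mu xt}\,dt, \qquad x\in\R,
\]
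is a continuous function in $H$, of parity $\sigma$, with $\hat u(\mu t)=U(it)/\mu$.

Although we do not need this, $u$ is the sum of the eigenfunctions of the half-lines $(-1,\infty)$ and $(-\infty,1)$, minus their common sine wave. Superpositions of this kind are a classical device for truncated Wiener--Hopf equations.

\begin{lemma}\label{lem:u}
The function $u$ satisfies
\begin{align}
 \E(u,f)&=\mu^\alpha\langle u,f\rangle, && f\in H_D, \label{eq:weak}\\
 u(x)&=-\int_0^\infty e^{-\mu(1+x)s}\gamma(s)\,ds, && x\ge1 . \label{eq:tail}
\end{align}
On each component of $\R\setminus D$ it is monotone and integrable, and $|u|\le\eps$ there.
\end{lemma}

\begin{proof}
It suffices to prove~\eqref{eq:weak} for $f\in C_c^\infty(D)$. Let $F(z)=\int_Df(x)e^{\mu xz}\,dx$. Then
\[
 \mu^\alpha\langle u,f\rangle-\E(u,f)=\frac{\mu^\alpha}{2\pi}\int_\R(1-|t|^\alpha)\,U(it)F(it)\,dt .
\]
By~\eqref{eq:factor}, the integrand is $\sqrt{\alpha/2}$ times
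\[
 \frac{e^{\mu z}F(z)}{\Phi(-z)}+\sigma\,\frac{e^{-\mu z}F(z)}{\Phi(z)}, \qquad z=it .
\]
The first term is continuous in the half-plane $\real z\le0$ and holomorphic in its interior. It is $O(|z|^{-2})$ there, because $|\Phi(-z)|\ge1$ and $e^{\mu z}F(z)=(\mu z)^{-2}\int_Df''(x)e^{\mu(1+x)z}\,dx$. By Cauchy's theorem, its integral over the imaginary axis is zero. The same argument applies to the second term in the half-plane $\real z\ge0$, and~\eqref{eq:weak} follows.

Let $x\ge1$. In the quadrant $\real z\le0\le\imag z$, the function $U(z)e^{\mu xz}$ is continuous, holomorphic in the interior, and $O(|z|^{-1-\alpha/2})$ by~\eqref{eq:size}. We may therefore rotate the ray of integration from the imaginary axis to the negative real axis:
\[
 u(x)=\frac1\pi\imag\int_0^{i\infty}U(z)e^{\mu xz}\,dz
 =-\frac1\pi\int_0^\infty e^{-\mu xs}\imag U(-s)\,ds .
\]
Since $\Phi(s)$ is real, $\imag U(-s)=\pi e^{-\mu s}\gamma(s)$, and we obtain~\eqref{eq:tail}. By~\eqref{eq:gamma}, $u$ is monotone on $[1,\infty)$, and there
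\[
 |u(x)|\le\frac{\beta\,\Gamma(1+\alpha)}{2\,(\mu(1+x))^{1+\alpha}}\le\eps ,
\]
because $\Gamma(1+\alpha)\le2^\alpha$. Parity takes care of $x\le-1$.
\end{proof}

Our approximate eigenfunction is
\[
 \tilde\ph_n=\mu^\alpha\A_D^{-1}(u|_D) .
\]
By its very definition, it lies in the domain of $\A_D$ and has parity $\sigma$.

\begin{lemma}\label{lem:approx}
We have
\[
 \|\A_D\tilde\ph_n-\mu^\alpha\tilde\ph_n\|_2\le\frac{\sqrt2}4\,\frac\beta\mu
 \qquad\text{and}\qquad
 \|\tilde\ph_n\|_2\ge\frac{\sqrt2}4 .
\]
\end{lemma}

\begin{proof}
Let $h=u-\tilde\ph_n$. By Lemma~\ref{lem:u}, $\E(h,f)=0$ for all $f\in H_D$, and $|h|=|u|\le\eps$ outside $D$. The maximum principle gives
\begin{equation}\label{eq:max}
 |h|\le\eps \quad\text{a.e.\ on }\R .
\end{equation}
Indeed, $f=\max(h-\eps,0)$ belongs to $H_D$, and $(f(x)-f(y))^2\le(h(x)-h(y))(f(x)-f(y))$. Thus $\E(f,f)\le\E(h,f)=0$, and so $f=0$. The same applies to $-h$.

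Since $\A_D\tilde\ph_n-\mu^\alpha\tilde\ph_n=\mu^\alpha h$ in $D$ and $\mu^\alpha\eps=\beta/(4\mu)$, the first estimate follows from~\eqref{eq:max}.

For the second one, we evaluate Fourier transforms at $\mu$. As $u$ is integrable, the identity $\hat u(\mu t)=U(it)/\mu$ holds pointwise, and $|\hat u(\mu)|\ge1$ by~\eqref{eq:peak}. The contribution of $D$ to $\hat h(\mu)$ is at most $2\eps$ in absolute value. On each component of $\R\setminus D$ the function $h=u$ tends monotonically to zero, so, after integration by parts, each contributes at most $2\eps/\mu$. Since $\mu\ge\frac{5\pi}4$ and $\eps\le\frac1{2\mu}$, we conclude that
\[
 \sqrt2\,\|\tilde\ph_n\|_2\ge\int_D|\tilde\ph_n(x)|\,dx\ge|\hat u(\mu)-\hat h(\mu)|
 \ge1-\frac1\mu-\frac2{\mu^2}\ge\frac12 . \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th}}\label{sec:proof}

Let $n\ge3$, and expand $\tilde\ph_n=\sum_ka_k\ph_k$ in the basis of Lemma~\ref{lem:bracket}. By parity, $a_k=0$ unless $k\equiv n\pmod2$. Hence, by~\eqref{eq:nearest},
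\[
 \|\A_D\tilde\ph_n-\mu_n^\alpha\tilde\ph_n\|_2^2
 =\sum_k(\lambda_k-\mu_n^\alpha)^2a_k^2
 \ge(\lambda_n-\mu_n^\alpha)^2\,\|\tilde\ph_n\|_2^2 .
\]
Lemma~\ref{lem:approx} and the inequality $\mu_n\ge\frac{n\pi}2-\frac\pi4\ge n$ now give
\[
 |\lambda_n-\mu_n^\alpha|\le\frac\beta{\mu_n}\le\frac{2-\alpha}n ,
\]
which is the assertion of the theorem. \qed

\end{document}
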